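\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert#1\rvert\!\rvert\!\rvert}
\newcommand{\scalar}[2]{\langle#1,#2\rangle}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spc}{\operatorname{SPC}}
\newcommand{\plin}{\pi_{\mathrm{lin}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newtheorem{de}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{xmpl}{Example}

\title{The price of non-linearity in Bayesian inverse problems}
\author{Claude}
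\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Posterior contraction rates for inverse problems are commonly obtained by inserting the rate $\delta_n$ of the direct problem into a modulus of continuity $\omega$. We determine in which sense this is optimal, and what replaces it when more is known about the forward map. Over all maps which obey a cone condition with constant $\eta$ relative to a linear operator, the worst minimax rate equals the rate of the linear problem plus $\omega(\eta\delta_n)$. This holds non-asymptotically for every compact operator, source set and compact quadratic loss, without commutativity or link conditions. The rate is attained by the posterior for a Gaussian prior which is truncated at the level of the direct problem. In particular, an arbitrarily weak non-linearity can cost a power of the sample size. For smooth forward maps we show that identifiability and a stable linearization already give the rate of the linear theory. This yields minimax contraction for an anisotropic conductivity problem in which $\omega(\delta_n)$ is suboptimal.
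\end{abstract}

\section{Outline}

An unknown element $f$ is to be recovered from the observation
\begin{equation}\label{eq:model}
Y^n=A(f)+\frac1{\sqrt n}\,\xi .
\end{equation}
The forward map $A$ is known, may be non-linear, and takes values in a separable Hilbert space $Y$, on which $\xi$ is Gaussian white noise. Given a prior on $f$, and data generated by some $f_0$, one asks how fast the posterior contracts around $f_0$, and whether any other method could do better.

For linear maps and Gaussian priors the posterior is explicit, and rates can be computed \cite{KVZ,ALS}. Beyond this case most general results follow one route, which was formalized by Knapik and Salomond \cite{KS}; see also \cite{Ray}. One first finds a rate $\delta_n$ for the \emph{direct problem} of estimating $A(f_0)$. A \emph{modulus of continuity} $\omega$ then turns it into the rate $\omega(\delta_n)$ for $f_0$. Agapiou and Math\'e \cite{AM} carried this out for truncated Gaussian priors and general source conditions. For linear $A$, and under a link between $A^*A$ and the prior covariance, they showed that the truncation level of the direct problem also serves the inverse problem. They also bounded the modulus for non-linear maps which are comparable to a linear one, and left the statistical analysis of such maps open. The general theory for non-linear problems takes the same route, with a stability estimate in the role of $\omega$ \cite{MNP,GN,Nickl}.

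The bound $\omega(\delta_n)$ is sharp in important cases, but already for linear maps it can be too large by a power of $n$. For particular non-linear equations, rates have been derived from their special structure; see \cite{KSV}, and for Darcy's problem \cite{LCH} and the work of Rei{\ss} and Wang discussed there. We know of no general result which decides whether the gap between $\omega(\delta_n)$ and the linear rate is a defect of the method or an effect of the non-linearity.

We decide this question here. Suppose that $A$ deviates from a linear operator $B$ by a relative amount $\eta$, in the sense of the cone condition from regularization theory. Then, for the least favourable such map,
\begin{equation}\label{eq:slogan}
\text{minimax rate for }A\ \asymp\ \text{minimax rate for }B\ +\ \omega(\eta\,\delta_n),
\end{equation}
and one truncated Gaussian prior attains the right hand side for all such maps. This has three consequences.
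\begin{enumerate}
\item For fixed $\eta>0$, however small, no method improves on $\omega(\delta_n)$ over the class. Under bounded deterministic noise the cone condition leaves the optimal rate of the linear problem unchanged. Under white noise it does not.
\item If $A$ has a $\theta$-H\"older derivative, the second term becomes $\omega(\delta_n^{1+\theta})$, and this is again exact.
\item For smooth maps the analysis can be localized to a region in which $\eta$ tends to zero. The posterior then contracts at the rate of the linear theory, and no stability estimate for $A$ itself is needed.
\end{enumerate}

Several tools have predecessors. Gaussian approximation of posteriors by the logarithmic Sobolev inequality appears in \cite{KGB,Kat}. Local comparison with a surrogate posterior is used for non-linear inverse problems in \cite{NW,BN}. Our prior is a constrained version of the least favourable Gaussian priors of \cite{Pinsker,PWX}. The lower bound adapts the idea that a Lipschitz or H\"older functional in high dimension may be no easier to estimate than the whole signal \cite{Nem,KZ}, and it uses a random coding argument as in \cite{Wyner}.

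Section~\ref{sec:setting} introduces the setting and states the main result, Theorem~\ref{thm:main}. In Section~\ref{sec:direct} we treat the direct problem and compare the posterior with a Gaussian one. In Section~\ref{sec:design} we construct the prior. Section~\ref{sec:relating} gives the lower bound and the results for differentiable maps. Examples follow in Section~\ref{sec:examples}, and the proofs are collected in Section~\ref{sec:proofs}. The appendix extends the first consequence to arbitrary convex classes and norms.

\section{Setting and main result}\label{sec:setting}

\subsection{Notation}
Throughout we fix a number $\kappa\ge2$. We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. The constants depend only on $\kappa$, except in \S\,\ref{sec:smooth} and Section~\ref{sec:examples}, where they may depend on the problem but not on $n$. The Kullback--Leibler divergence is denoted by $\KL$, and the Hilbert--Schmidt norm by $\norm\cdot_{HS}$.

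\subsection{Smoothness, loss and modulus of continuity}
Smoothness is described by a source set $\F=\{\varphi(G)v:\norm v\le1\}$, with an index function $\varphi$ and an injective positive operator $G$. We assume no relation between $G$ and the forward map. All we use is that $\F$ is the unit ball of a separable Hilbert space $Z$, and we work in this space from now on.

We are given two non-zero compact linear operators. The first, $B\colon Z\to Y$, is the linear reference for $A$. The second, $W$, maps $Z$ to another Hilbert space and defines the loss $\norm{W(f-f_0)}^2$. It may be the embedding into $L^2$, a derivative, or a linear functional. The minimax risk in model \eqref{eq:model} is
\[
R_A(n):=\inf_{\hat w}\sup_{f_0\in\F}\E\norm{\hat w-Wf_0}^2,
\]
where estimators may be randomized. In particular, $R_B(n)$ is the risk of the linear problem.

Let $b_1\ge b_2\ge\dots$ be the singular numbers of $B$. We always assume $nb_1^2\ge1$, and we put
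\begin{equation}\label{eq:kn}
k_n:=\max\{j:\ b_j^2\ge j/n\},\qquad \delta_n^2:=k_n/n .
\end{equation}
Then $b_{k_n}^2\ge\delta_n^2$ and $b_{k_n+1}^2\le2\delta_n^2$. The number $\delta_n$ is the minimax rate for estimating $Bf_0$, and $k_n$ is the corresponding truncation level \cite{DLM}.

\begin{de}[modulus of continuity]
For $\rho\ge0$ let $\omega(\rho):=\sup\{\norm{Wh}:\ h\in\F,\ \norm{Bh}\le\rho\}$.
\end{de}
By scaling, for $\rho>0$, $h\in Z$ and $x\ge1$,
\begin{equation}\label{eq:omega}
\norm{Wh}\le\omega(\rho)\max\{\norm h_Z,\norm{Bh}/\rho\},\qquad \omega(x\rho)\le x\,\omega(\rho).
\end{equation}

\subsection{Non-linearity structure}
\begin{de}[cone condition]
For $0\le\eta\le\kappa$, the class $\cA(\eta)$ consists of all maps $A\colon Z\to Y$ such that, for $f,f'\in Z$,
\begin{align}
\norm{A(f)-A(f')-B(f-f')}&\le\eta\,\norm{B(f-f')},\label{eq:cone}\\
\norm{B(f-f')}&\le\kappa\,\norm{A(f)-A(f')}.\label{eq:lower}
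\end{align}
\end{de}
For $\eta\le1/2$ the second inequality follows from the first, which is a form of the tangential cone condition of \cite{HNS}. At the other end, every map with $c\norm{B(f-f')}\le\norm{A(f)-A(f')}\le C\norm{B(f-f')}$ belongs to $\cA(\kappa)$ for some $\kappa$. This is the structure proposed in \cite[App.~A]{AM}, required at every point.

\subsection{Prior distribution and posterior contraction}
A Gaussian prior is \emph{truncated at level $k$} if it is a centered Gaussian law $\mathcal N(0,\Lambda)$ whose support $X_\Lambda$ has dimension $k$. On $X_\Lambda$ it has a density proportional to $\exp(-\norm f_\Lambda^2/2)$, where $\norm f_\Lambda=\norm{\Lambda^{-1/2}f}$. We denote by $\pi$ the posterior in model \eqref{eq:model}, and we measure its quality by the squared posterior contraction
\[
\spc(f_0):=\E\int\norm{W(f-f_0)}^2\,d\pi(f).
\]
The expectation refers to data generated by $f_0$. The square root of $\spc(f_0)$ is a contraction rate, and $\spc(f_0)$ bounds the risk of the posterior mean.

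\subsection{Main result}
\begin{thm}\label{thm:main}
Let $0\le\eta\le\kappa$, and put $\varepsilon_n^2:=R_B(n)+\omega^2(\eta\delta_n)$.
\begin{enumerate}
\item[(a)] For each $n$ there is a Gaussian prior, truncated at a level between $k_n$ and $7k_n$, such that for all $A\in\cA(\eta)$ and $f_0\in\F$,
\[
\spc(f_0)\lesssim\varepsilon_n^2,\qquad \E\int\norm{A(f)-A(f_0)}^2d\pi(f)\lesssim\delta_n^2 .
\]
\item[(b)] There is a map $A\in\cA(\eta)$, not depending on $n$, such that $R_A(n)\gtrsim\varepsilon_n^2$ for all $n$.
\end{enumerate}
Consequently, with constants depending only on $\kappa$,
\[
\sup_{A\in\cA(\eta)}R_A(n)\asymp R_B(n)+\omega^2(\eta\delta_n).
\]
\end{thm}

\begin{rem}
Projecting the truncated series estimator of $Bf_0$ onto $B\F$ gives $\hat f\in\F$ with $\E\norm{B(\hat f-f_0)}^2\le3\delta_n^2$. By \eqref{eq:omega} we get $R_B(n)\lesssim\omega^2(\delta_n)$. Hence, for fixed $\eta>0$, the rate $\varepsilon_n$ is of the exact order $\omega(\delta_n)$.
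\end{rem}

\begin{rem}
The truncation level of the direct problem is thus universal in the sense of \cite{AM}, for all $B$, $W$ and $\eta$. What has to be adjusted is the covariance, which depends on $B,W,\F,n$ and $\eta$. We do not treat adaptation to unknown smoothness. Part (b) concerns a least favourable map, and a particular member of $\cA(\eta)$ may be easier.
\end{rem}

\section{The direct problem and a Gaussian comparison}\label{sec:direct}

This section applies to any Gaussian prior truncated at level $k$. Let the data be $Y^n=g_0+\xi/\sqrt n$, and let $\pi$ be the posterior formed with a map $A\colon X_\Lambda\to Y$. We compare it with the Gaussian posterior $\plin$ of the linear model $B$, for the data $Bf_0+\xi/\sqrt n$ with the same noise. Put
\[
N(f):=A(f)-g_0-B(f-f_0),\qquad \tn h^2:=\norm{Bh}^2+\tfrac1n\norm h_\Lambda^2 .
\]
The form $n\tn\cdot^2$ is the precision of $\plin$.

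\begin{ass}\label{ass:local}
There are $f_1\in X_\Lambda$, $\delta\ge\sqrt{k/n}$ and $\eta\in[0,\kappa]$ such that, for $f,f'\in X_\Lambda$,
\begin{enumerate}
\item[(i)] $\norm{B(f_1-f_0)}^2+\frac1n\norm{f_1}_\Lambda^2\le\delta^2$ and $\norm{N(f_1)}\le\eta\delta$;
\item[(ii)] $\norm{N(f)-N(f')}\le\eta\,\tn{f-f'}$;
\item[(iii)] $\norm{A(f)-A(f_1)}^2+\frac1n\norm{f-f_1}_\Lambda^2\ge\kappa^{-2}\tn{f-f_1}^2$.
\end{enumerate}
\end{ass}
If $\eta\le1/2$, then (iii) follows from (ii) by the triangle inequality. The first result gives the direct rate. It also bounds how strongly the posterior can depend on the noise.

\begin{prop}\label{prop:direct}
Under Assumption~\ref{ass:local} there is a non-random probability measure $\nu$ with
\[
\E\KL(\pi\,|\,\nu)+n\,\E\int\tn{f-f_1}^2d\pi(f)\lesssim n\delta^2 .
\]
\end{prop}

Let $\mathcal W$ be the quadratic Wasserstein distance for the norm $\tn\cdot$.

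\begin{thm}\label{thm:compare}
Under Assumption~\ref{ass:local},
\[
n\,\E\,\mathcal W^2(\pi,\plin)\le2\,\E\KL(\pi\,|\,\plin)\lesssim\eta^2n\delta^2 .
\]
\end{thm}

The two log-likelihoods may differ by about $\eta n\delta^2$ on the bulk of the posterior. Comparing their values would therefore give the distance $\sqrt\eta\,\delta$. The sharp value $\eta\delta$ comes from comparing their gradients. Notice that $\eta^2n\delta^2$ need not be small, so the two posteriors may be almost singular.

\section{Designing the prior}\label{sec:design}

Here we consider the linear model. For a non-negative trace class operator $\Lambda$ on $Z$, the posterior covariance and the Bayes risk are
\[
C_\Lambda:=\Lambda^{1/2}\bigl(I+n\Lambda^{1/2}B^*B\Lambda^{1/2}\bigr)^{-1}\Lambda^{1/2},\qquad \Phi(\Lambda):=\tr(WC_\Lambda W^*).
\]
Let $\Phi^*:=\sup\{\Phi(\Lambda):\tr\Lambda\le1\}$, which is positive and finite.

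\begin{lem}\label{lem:bayes}
We have $\omega^2(n^{-1/2})\le2\Phi^*$. The minimax risk of the linear problem over any ball of radius $1/4$ in $Z$ is $\gtrsim\Phi^*$.
\end{lem}

The prior has three tasks. It must solve the direct problem, it must solve the linear inverse problem, and the loss must be stable under displacements of size $\rho\approx\eta\delta_n$ in the norm $\tn\cdot$. We meet the first by a lower bound on $\Lambda$, the third by an upper bound, and the second by making $\Lambda$ least favourable in between.

Let $P$ be the projection onto the first $k_n$ right singular vectors of $B$. For $0<\rho\le\delta_n$ we take
\begin{equation}\label{eq:design}
\Lambda:=\frac P{k_n}+\Gamma,\quad\text{where $\Gamma$ maximizes}\quad
\Phi\Bigl(\frac P{k_n}+\Gamma\Bigr)-13\,\Phi^*\tr\Gamma\quad\text{over}\quad 0\le\Gamma\le\frac I{n\rho^2}.
\end{equation}
This is a concave program over trace class operators. No rank constraint is imposed, but the solution turns out to be truncated.

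\begin{thm}\label{thm:design}
A maximizer in \eqref{eq:design} exists, and $k_n\le\rank\Lambda\le7k_n$. For $f_0\in\F$ and $h\in X_\Lambda$ we have
\begin{gather}
\norm{B(Pf_0-f_0)}^2+\tfrac1n\norm{Pf_0}_\Lambda^2\le3\delta_n^2,\label{eq:D1}\\
\E\int\norm{W(f-f_0)}^2d\plin(f)\le16\,\Phi^*+2\,\omega^2(\rho),\label{eq:D2}\\
\norm{Wh}\le\sqrt2\,\frac{\omega(\rho)}\rho\,\tn h .\label{eq:D3}
\end{gather}
\end{thm}

With $\rho=n^{-1/2}$ and Lemma~\ref{lem:bayes} we recover $R_B(n)\asymp\Phi^*$, which in finite dimension is contained in \cite{PWX}.

\section{Relating the rates for the direct and inverse problems}\label{sec:relating}

Theorems~\ref{thm:compare} and~\ref{thm:design} yield part (a) of Theorem~\ref{thm:main}. We now turn to part (b), and then to differentiable maps.

\subsection{Optimality of the modulus term}
The direct problem has about $k_n$ coordinates which cannot be resolved. In these coordinates there are two sets, at a distance of order $\delta_n$, which the data cannot tell apart. A non-linearity of slope $\eta$ can vanish on the first set and cancel a signal $Bh$ of size $\eta\delta_n$ on the second. Then $h$ is hidden from the observer. We perform this construction at all scales at once.

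Put $r_j:=2^{-j}b_1/8$ for $j\ge0$. Since $\delta_n\le b_1$, there is an index $j(n)$ with $\delta_n/16<r_{j(n)}\le\delta_n/8$.

\begin{prop}\label{prop:lower}
For every sequence $\eta_j\in[0,1/2]$ there is a map $\Psi\colon Y\to Y$, with Lipschitz constant at most $\sup_j\eta_j$, such that $A(f):=Bf+\Psi(Bf)$ obeys
\[
R_A(n)\gtrsim R_B(n)+\omega^2(\eta_{j(n)}\delta_n)\quad\text{for all }n.
\]
If $\eta_j\le Lr_j^\theta$ for all $j$, with $0<\theta\le1$, then $\Psi$ has a $\theta$-H\"older derivative with constant $\lesssim L$.
\end{prop}

\subsection{Maps with a H\"older derivative}
For $0<\theta\le1$, let $\cA_\theta$ consist of the G\^ateaux differentiable maps $A\in\cA(\kappa)$ with
\[
\norm{(A'(f)-A'(f'))h}\le\kappa\,\norm{B(f-f')}^\theta\,\norm{Bh},\qquad f,f',h\in Z.
\]
These maps need not be close to $B$.

\begin{thm}\label{thm:holder}
For all sufficiently large $n$,
\[
\sup_{A\in\cA_\theta}R_A(n)\asymp R_B(n)+\omega^2(\delta_n^{1+\theta}),
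\]
and the lower bound holds for one map which does not depend on $n$.
\end{thm}
Here the upper bound is attained in two steps, by applying the design \eqref{eq:design} to the linearization at a pilot estimate.

\subsection{Smooth maps with a stable linearization}\label{sec:smooth}
Forward maps from differential equations are usually smooth in a strong norm, and need not obey a global cone condition. Theorem~\ref{thm:compare} still applies after localization, and the prior can be given explicitly. Let $(e_j)$ be an orthonormal basis of a Hilbert space, and let $X_v$ be the scale with norms $\norm f_v^2=\sum_jj^{2v}\scalar f{e_j}^2$.

\begin{ass}\label{ass:smooth}
Let $t\ge0$ and $0\le q\le p$. The map $A\colon X_t\to Y$ is Fr\'echet differentiable, and its derivative is Lipschitz on bounded sets. The set $\F_0$ is bounded in $X_\beta$ and closed in $X_t$. For every $f_0\in\F_0$:
\begin{enumerate}
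\item[(i)] $A(f)=A(f_0)$ implies $f=f_0$;
\item[(ii)] $\norm h_{-p}\lesssim\norm{A'(f_0)h}\lesssim\norm h_{-q}$ for $h\in X_t$, with constants independent of $f_0$.
\end{enumerate}
\end{ass}

\begin{thm}\label{thm:smooth}
Let Assumption~\ref{ass:smooth} hold with $\beta>1/2$ and $\beta>2t+p+\tau$, where $\tau:=(p-q)/(\beta+q)$. Fix $u\in(2t+p,\beta-\tau)$, and put $m:=n^{1/(1+2\beta+2p)}$, $k:=\lceil m^{1+\tau}\rceil$ and $\ell:=k\log n$. Take as prior the law of
\[
\sum_{j=1}^k\bigl(mj^{2\beta}+\ell j^{2u}\bigr)^{-1/2}\gamma_je_j,\qquad \gamma_j\ \text{independent standard normal}.
\]
Then, for every $M_n\to\infty$,
\[
\sup_{f_0\in\F_0}\E\,\pi\Bigl(\norm{f-f_0}_0>M_n\,n^{-\frac\beta{1+2\beta+2p}}\Bigr)\to0 .
\]
If $\beta>2t+p+\tau+1/2$, then the expected total variation distance between $\pi$ and the Gaussian posterior $\plin$ for $B=A'(f_0)$ also tends to zero.
\end{thm}

The rate is the minimax rate for the linear operator with singular numbers $j^{-p}$, so it cannot be improved under these assumptions. It does not depend on $q$. In contrast, the direct rate for a smoothing of order $q$, inserted into the modulus $\rho^{\beta/(\beta+p)}$, gives the exponent
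\begin{equation}\label{eq:old}
\frac\beta{\beta+p}\cdot\frac{\beta+q}{1+2\beta+2q},
\end{equation}
which is strictly smaller whenever $q<p$.

\section{Examples}\label{sec:examples}

\subsection{Exact rates over the classes}
Here $\theta=0$ stands for the class $\cA(\eta)$ with a fixed $\eta>0$, and $\theta>0$ for the class $\cA_\theta$.

\begin{xmpl}[moderately ill-posed operator]
Let $Z=X_\beta$ and $Be_j=j^{-p}e_j$, so that $\delta_n\asymp n^{-(\beta+p)/(1+2\beta+2p)}$. For the loss $\norm\cdot_0$ we have $R_B(n)\asymp\omega^2(\delta_n)$, and the non-linearity costs nothing.

Now let $\beta>1/2$ and $Wf=\sum_j\scalar f{e_j}$, which models a point evaluation. Then $\omega(\rho)\asymp\rho^{(\beta-1/2)/(\beta+p)}$, and $R_B(n)\asymp\omega^2(n^{-1/2})$ by \cite{Donoho}. The exact rate is
\[
\bigl(n^{-1/2}+\delta_n^{1+\theta}\bigr)^{\frac{\beta-1/2}{\beta+p}} .
\]
It agrees with the linear rate if and only if $\theta\ge1/(2\beta+2p)$.
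\end{xmpl}

\begin{xmpl}[two orders of smoothing]
Let $Z=X_\beta$ with the loss $\norm\cdot_0$. Let $Be_j=j^{-q}e_j$ for even $j$ and $Be_j=j^{-p}e_j$ for odd $j$, where $q<p$. The even coordinates determine $\delta_n$, and the odd ones determine $\omega$ and $R_B$. The exact exponent is
\[
\min\Bigl\{\frac\beta{1+2\beta+2p},\ (1+\theta)\,\frac\beta{\beta+p}\cdot\frac{\beta+q}{1+2\beta+2q}\Bigr\}.
\]
For $\theta=0$ this is \eqref{eq:old}. The least favourable map satisfies $\norm{f-f'}_{-p}\lesssim\norm{A(f)-A(f')}\lesssim\norm{f-f'}_{-q}$. Hence no argument which uses only these two estimates can improve on \eqref{eq:old}, for any prior or estimator.
\end{xmpl}

\begin{xmpl}[severely ill-posed operator]
Let $Be_j=e^{-j}e_j$ and $\F=\{f:\sum_je^{4\mu j}\scalar f{e_j}^2\le1\}$ with $\mu>0$, and take the loss $\norm\cdot_0$. This is a power type source condition in the sense of \cite{AM}. We find $k_n\asymp\log n$ and $\omega(\rho)\asymp\rho^{2\mu/(2\mu+1)}$. The rate is $n^{-\mu/(2\mu+1)}$ for $B$ and for every $\theta>0$. For $\theta=0$ it is $(\log n/n)^{\mu/(2\mu+1)}$.
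\end{xmpl}

\begin{xmpl}[the threshold for Gaussian approximation]
For the prior of Theorem~\ref{thm:main}, Theorem~\ref{thm:compare} shows that $\pi$ and $\plin$ merge in total variation if $\eta^2k_n\to0$. Conversely, let $Wf=\scalar{Bf}{y_1}$, where $y_1$ is the first left singular vector of $B$. Then $\varepsilon_n^2\asymp(1+\eta^2k_n)/n$. So if $\eta^2k_n\to\infty$, even the best observed coordinate cannot be estimated at the parametric rate over the class.
\end{xmpl}

\subsection{An anisotropic conductivity problem}
Let $\mathbb T^d$ be the torus, $d\ge2$. The unknown $f$ is a function with values in the symmetric $d\times d$ matrices, and the conductivity is $a=e^f$. Put $L_av:=v-\nabla\cdot(a\nabla v)$. Let $g_1,\dots,g_J$ be the real trigonometric basis functions up to a given degree. We observe
\[
A(f):=(L_a^{-1}g_1,\dots,L_a^{-1}g_J)\in L^2(\mathbb T^d)^J
\]
in white noise. Noise-free recovery from such data is studied in \cite{BU}.

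\begin{prop}\label{prop:pde}
Let $s\ge d+3$, and let $\F_0$ be a closed centered ball of $H^s$. If the degree is fixed large enough, then the posterior of Theorem~\ref{thm:smooth}, in the Fourier basis, contracts in $L^2$ at the rate $n^{-s/(2s+4+d)}$, uniformly over $\F_0$. This rate is minimax.
\end{prop}
The linearization smooths by two derivatives on divergence-free perturbations and by only one in general. Accordingly, \eqref{eq:old} gives the smaller exponent $s(s+1)/((s+2)(2s+2+d))$.

\section{Proofs}\label{sec:proofs}

We use the following known facts.
\begin{enumerate}
\item[(F1)] If two separable Gaussian processes have the same mean function, and the increments of the first have smaller variance, then the first has the smaller expected supremum \cite[Thm.~2.2.3]{AT}.
\item[(F2)] For probability measures $\pi,\nu$ and $F\ge0$ we have $\int F\,d\pi\le\KL(\pi|\nu)+\log\int e^Fd\nu$.
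\item[(F3)] If $\gamma$ is Gaussian on $\R^k$ with covariance $I$, and $d\pi=e^Vd\gamma$ with a continuous $V\in W^{1,2}_{\rm loc}$, then $\mathcal W_2^2(\pi,\gamma)\le2\KL(\pi|\gamma)\le\int|\nabla V|^2d\pi$ for the Euclidean Wasserstein distance $\mathcal W_2$ \cite{Tal,Gross}.
\item[(F4)] A Lipschitz map from a subset of a Hilbert space into a Hilbert space extends to the whole space with the same constant (Kirszbraun's theorem).
\item[(F5)] Let $n\bar\delta^2\to\infty$. Suppose that a prior $\Pi$ and a set $\mathcal S$ satisfy $\Pi(\norm{A(f)-A(f_0)}\le\bar\delta)\ge e^{-n\bar\delta^2}$ and $\Pi(\mathcal S^c)\le e^{-5n\bar\delta^2}$, and that $A(\mathcal S)$ is covered by $e^{n\bar\delta^2}$ balls of radius $\bar\delta$. Then $\E\,\pi(f\in\mathcal S:\norm{A(f)-A(f_0)}\le C\bar\delta)\to1$ for an absolute constant $C$, at a speed depending only on $n\bar\delta^2$. This is the testing theorem for the white noise model \cite{GV}.
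\end{enumerate}

\subsection{Proofs of Section~\ref{sec:direct}}

Choose affine coordinates $x\in\R^k$ on $X_\Lambda$ with $|x|=\sqrt n\,\tn{f-f_1}$. Put $D:=n\delta^2\ge k$ and
\[
g_L(x):=\sqrt n\,B(f-f_0),\quad s(x):=\sqrt n\,N(f),\quad g:=g_L+s,\quad Q(x):=\norm{g(x)}^2+\norm f_\Lambda^2 .
\]
By Assumption~\ref{ass:local}, the map $g_L$ is $1$-Lipschitz, $s$ is $\eta$-Lipschitz, and
\begin{equation}\label{eq:growth}
\norm{g_L(x)}\le|x|+\sqrt D,\qquad\norm{s(x)}\le\eta\,(|x|+\sqrt D).
\end{equation}
The process $\scalar\xi{s(x)}$ has a continuous version by Kolmogorov's criterion, and we use this version. The posterior has the density $e^{\lambda(x)}/\mathcal Z$, where $\lambda(x):=\scalar\xi{g(x)}-Q(x)/2$.

\begin{proof}[Proof of Proposition~\ref{prop:direct}]
We regard $\sqrt{Q(x)}$ as the norm of the pair $(g(x),f)$. At $x=0$ it is at most $(1+\eta)\sqrt D$. By (ii) and (iii), the distance between the pairs at $x$ and at $0$ lies between $|x|/\kappa$ and $(1+\eta)|x|$. With $c:=1/(2\kappa^2)$ this gives
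\begin{equation}\label{eq:Q}
c|x|^2-CD\le Q(x)\le C(|x|^2+D).
\end{equation}
Let $S:=\sup_x\{\scalar\xi{g(x)}-c|x|^2/4\}$. By (F1), with a standard normal vector $\zeta\in\R^k$,
\[
\E S\le\E\sup_x\bigl\{(1+\eta)\scalar\zeta x-c|x|^2/4\bigr\}=(1+\eta)^2k/c\lesssim D .
\]
By \eqref{eq:Q} we have $\lambda(x)\le S+CD-c|x|^2/4$. Let $\nu:=\mathcal N(0,(4/c)I)$. Since $k\le D$, its normalizing constant is absorbed in $e^{CD}$, and
\begin{equation}\label{eq:pointwise}
\log\frac{d\pi}{d\nu}(x)+\frac c8|x|^2\le S+CD-\log\mathcal Z .
\end{equation}
The differential entropy of $\nu$ is positive, so Jensen's inequality gives $\log\mathcal Z\ge\int\lambda\,d\nu$. Hence $\E\log\mathcal Z\ge-\frac12\int Q\,d\nu\ge-CD$. Integrating \eqref{eq:pointwise} with respect to $\pi$ and taking expectations proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
We may assume $\eta>0$. In the coordinates $x$ the measure $\plin$ has covariance $I$, and $d\pi=e^Vd\plin$ with
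\[
V=\scalar\xi s-\scalar{g_L}s-\tfrac12\norm s^2+\text{const}.
\]
The derivative $s'(x)\colon\R^k\to Y$ exists almost everywhere and has norm at most $\eta$, so that $\norm{s'(x)}_{HS}^2\le k\eta^2$. Therefore the expansion of $\scalar\xi s$ in an orthonormal basis of $Y$ converges in mean square in $W^{1,2}_{\rm loc}$, and its gradient is $s'(x)^*\xi$. Thus $\nabla V=s'^*\xi-g_L'^*s-s'^*g$, and by \eqref{eq:growth},
\begin{equation}\label{eq:grad}
|\nabla V(x)|^2\lesssim|s'(x)^*\xi|^2+\eta^2(|x|^2+D).
\end{equation}
For fixed $x$, the vector $s'(x)^*\xi\in\R^k$ is centered Gaussian with covariance at most $\eta^2I$. Hence $\E\exp(|s'(x)^*\xi|^2/4\eta^2)\le2^{k/2}$. Since $\nu$ is non-random, (F2) and Jensen's inequality yield
\[
\E\int\frac{|s'(x)^*\xi|^2}{4\eta^2}\,d\pi(x)\le\E\KL(\pi|\nu)+\frac k2\log2 .
\]
With Proposition~\ref{prop:direct} and \eqref{eq:grad} we obtain $\E\int|\nabla V|^2d\pi\lesssim\eta^2D$. Now apply (F3), noting that $\mathcal W_2^2=n\mathcal W^2$.
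\end{proof}

\subsection{Proofs of Section~\ref{sec:design}}

In the linear model the posterior is $\mathcal N(KY^n,C_\Lambda)$ with $K:=nC_\Lambda B^*$. Put $T:=I-KB=(I+n\Lambda B^*B)^{-1}$. Then
\begin{equation}\label{eq:cov}
C_\Lambda=T\Lambda=T\Lambda T^*+\tfrac1nKK^*,\qquad C_\Lambda\le\Lambda .
\end{equation}
Splitting into bias, variance and spread gives
\begin{equation}\label{eq:spclin}
\E\int\norm{W(f-f_0)}^2d\plin=\norm{WTf_0}^2+\tfrac1n\norm{WK}_{HS}^2+\Phi(\Lambda)\le\norm{WTf_0}^2+2\Phi(\Lambda).
\end{equation}
The posterior mean minimizes the Bayes risk, so
\[
\Phi(\Lambda)=\inf_{K'}\Bigl\{\tr\bigl(W(I-K'B)\Lambda(I-K'B)^*W^*\bigr)+\tfrac1n\norm{WK'}_{HS}^2\Bigr\},
\]
where $K'$ runs over the Hilbert--Schmidt operators. Hence $\Phi$ is concave. As $W$ is compact, $\Phi$ is also weak-$*$ upper semicontinuous on the non-negative trace class operators. Since $\Phi(0)=0$, concavity gives $\Phi(x\Lambda)\ge x\Phi(\Lambda)$ for $0\le x\le1$.

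\begin{proof}[Proof of Lemma~\ref{lem:bayes}]
The first claim follows from $\Phi(h\otimes h)=\norm{Wh}^2/(1+n\norm{Bh}^2)$.

For the second, let $\tr\Lambda\le1$. Draw $f$ from the Gaussian law with covariance $\Lambda/384$ around the center of the ball. By Markov's inequality, $f$ leaves the ball with probability at most $1/24$. Given the data, $Wf$ is Gaussian, and its covariance has trace $\sigma^2\ge\Phi(\Lambda)/384$. A centered Gaussian vector $\zeta$ with this covariance has $\E\norm\zeta^4\le3\sigma^4$. By the inequalities of Anderson and Paley--Zygmund, every estimator has squared error at least $\sigma^2/2$ with probability at least $1/12$. Its maximal risk over the ball is thus at least $\sigma^2/48$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:design}]
Write $\mu:=13\Phi^*$ and $c:=1/(n\rho^2)$. Notice that $c\ge1/k_n$.

\emph{Existence.} We have $\Phi(P/k_n+\Gamma)\le\Phi^*(1+\tr\Gamma)$. So the objective is negative when $\tr\Gamma>1/12$, and it is non-negative at $\Gamma=0$. It is upper semicontinuous on the weak-$*$ compact set of feasible $\Gamma$ with $\tr\Gamma\le1/12$. Hence a maximizer exists, and
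\begin{equation}\label{eq:trace}
\tr\Lambda\le13/12,\qquad\Phi(\Lambda)\le13\Phi^*/12 .
\end{equation}

\emph{The bounds \eqref{eq:D1} and \eqref{eq:D3}.} From $\Lambda\ge P/k_n$ we get $\rank\Lambda\ge k_n$ and $\norm{Pf_0}_\Lambda^2\le k_n$. Together with $b_{k_n+1}^2\le2\delta_n^2$ this gives \eqref{eq:D1}. From $\Lambda\le2cI$ we get $\tn h^2\ge\norm{Bh}^2+\rho^2\norm h_Z^2/2$ on the range of $\Lambda^{1/2}$. Then \eqref{eq:omega} gives \eqref{eq:D3}. As $n\tn\cdot^2$ is the posterior precision, this means that
\begin{equation}\label{eq:opnorm}
\norm{WC_\Lambda W^*}\le2c\,\omega^2(\rho).
\end{equation}

\emph{Optimality condition.} Differentiating $C_\Lambda=T\Lambda$ in a direction $\Delta$ gives $T\Delta(I-nB^*BC_\Lambda)=T\Delta T^*$. With the compact operator $M:=WT$, it follows that $\Gamma$ maximizes $\Gamma'\mapsto\tr((M^*M-\mu)\Gamma')$ over the feasible set. Evaluate this trace in an eigenbasis of $M^*M$. We find that $\Gamma e=ce$ for eigenvectors $e$ with eigenvalue above $\mu$, and $\Gamma e=0$ for those with eigenvalue below $\mu$. In particular, the range $U$ of $\Gamma$ has finite dimension, and
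\begin{equation}\label{eq:support}
\norm{WTh}^2\ge\mu\norm h_Z^2,\qquad h\in U .
\end{equation}

\emph{The bound \eqref{eq:D2}.} Suppose that $\norm M^2>\mu$, and let $e$ be a top unit eigenvector of $M^*M$. Then $\Lambda\ge c\,e\otimes e$. By \eqref{eq:cov} and \eqref{eq:opnorm},
\[
c\norm M^2\le\norm{M\Lambda M^*}\le\norm{WC_\Lambda W^*}\le2c\,\omega^2(\rho).
\]
Thus $\norm M^2\le\max\{\mu,2\omega^2(\rho)\}$ in all cases. Now \eqref{eq:spclin} and \eqref{eq:trace} give \eqref{eq:D2}.

\emph{The rank.} Let $P_W$ project onto the right singular vectors of $W$ with singular number above $\sqrt\mu/2$. We claim that $\rank P_W<2k_n$. Otherwise its range contains a $k_n$-dimensional subspace of $\ker P$, with projection $P'$. On this subspace $n\norm{Bh}^2\le2k_n\norm h_Z^2$. So $\Lambda':=P'/k_n$ has trace one and $C_{\Lambda'}\ge P'/(3k_n)$. Then $\Phi(\Lambda')\ge\mu/12>\Phi^*$, a contradiction.

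Let $U':=U\cap\ker P\cap\ker(P_WT)$. For $h\in U'$ we have $\norm{WTh}\le\frac12\sqrt\mu\,\norm{Th}_Z$. By \eqref{eq:support} we get $\norm{Th}_Z\ge2\norm h_Z$, and hence $\norm{KBh}_Z=\norm{h-Th}_Z\ge\norm h_Z$. Using \eqref{eq:cov} and \eqref{eq:trace},
\[
\dim U'\le\norm{KB(I-P)}_{HS}^2\le2\delta_n^2\norm K_{HS}^2\le2n\delta_n^2\tr\Lambda\le3k_n .
\]
Therefore $\dim U\le6k_n$ and $\rank\Lambda\le7k_n$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:relating} and of the main result}

\begin{lem}\label{lem:cloud}
There is $k_*\ge2$ with the following property. For $k\ge k_*$ there are disjoint finite sets $S_0,S_1$ of unit vectors in $\R^k$ such that distinct points of $S_0\cup S_1$ are at distance at least $1$. Moreover, whenever $0\le a\le\sqrt{k/40}$, the uniform mixtures of $\mathcal N(ax,I)$ over $x\in S_0$ and over $x\in S_1$ have total variation distance at most $1/2$.
\end{lem}
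\begin{proof}
Let $M:=\lceil e^{k/20}\rceil$. Draw $x_1,\dots,x_M$ and $x_1',\dots,x_M'$ independently and uniformly from $\{\pm k^{-1/2}\}^k$. By Hoeffding's inequality, the probability that two of them have inner product above $1/2$ is at most $2M^2e^{-k/8}$, which tends to zero.

Let $a^2=k/40$, and let $L_x$ be the density of $\mathcal N(ax,I)$ with respect to $\gamma:=\mathcal N(0,I)$. Then $\int L_x^2d\gamma=e^{a^2}$. The differences $L_{x_i}-L_{x_i'}$ are independent and centered, so
\[
\E\int\Bigl(\frac1M\sum_i(L_{x_i}-L_{x_i'})\Bigr)^2d\gamma\le\frac{2e^{a^2}}M\to0 .
\]
Thus for large $k$ some draw has both properties. Smaller values of $a$ are obtained by rescaling the observation and adding independent noise, which cannot increase the total variation distance.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
\emph{Construction.} Let $d_j:=\#\{i:b_i\ge8r_j\}$. For each $j$ with $d_j>k_*$ choose $h_j\in Z$ with
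\[
\norm{h_j}_Z\le\tfrac12,\qquad\norm{Bh_j}\le\eta_jr_j/16,\qquad\norm{Wh_j}\ge\tfrac13\,\omega(\eta_jr_j/16).
\]
In the span of the first $d_j$ right singular vectors of $B$, choose a subspace $V_j$ of dimension $d_j-1$ on which $\scalar{Wf}{Wh_j}=0$. Place the sets from Lemma~\ref{lem:cloud}, scaled by $r_j$, in the Euclidean space $BV_j$, and call them $S_0^j,S_1^j$. Each of their points is $x=Bf_x$ with $f_x\in V_j$ and $\norm{f_x}_Z\le1/8$.

Fix a smooth $\chi\colon[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1/8]$, $\chi=0$ on $[1/4,\infty)$ and $|\chi'|\le16$. Define
\[
\Psi(y):=-\sum_{j:\,d_j>k_*}\ \sum_{x\in S_1^j}\chi\bigl(\norm{y-x}/r_j\bigr)\,Bh_j .
\]

\emph{Regularity.} The terms of level $j$ have disjoint supports inside the shell $3r_j/4\le\norm y\le5r_j/4$, and these shells are disjoint. So $\Psi$ is smooth away from zero, its derivative has norm at most $\eta_j$ on the $j$-th shell, and it is continuous at zero. This gives the Lipschitz bound.

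Suppose that $\eta_j\le Lr_j^\theta$. Then $\norm{\Psi(y)}\lesssim L\norm y^{1+\theta}$, so $\Psi'(0)=0$. The derivative of a term of level $j$ is bounded by $\eta_j$ and has Lipschitz constant $\lesssim\eta_j/r_j$. Its $\theta$-H\"older constant is therefore $\lesssim L$. At most two terms contribute to a difference $\Psi'(y)-\Psi'(y')$, so the same holds for $\Psi'$.

\emph{The linear term.} Let $v_1$ be the first right singular vector of $B$. The ball of radius $1/4$ around $v_1/2$ lies in $\F$. On it $\norm{Bf}\ge b_1/4>5r_0/4$, so $A=B$ there. Lemma~\ref{lem:bayes} gives $R_A(n)\gtrsim\Phi^*\asymp R_B(n)$.

\emph{The modulus term.} Let $j=j(n)$. Since $b_{k_n}\ge\delta_n\ge8r_j$, we have $k_n\le d_j$. If $d_j\le k_*$, then $\omega^2(\eta_j\delta_n)\le k_*\omega^2(n^{-1/2})\le2k_*\Phi^*$, and we are done.

Otherwise, consider the uniform priors on $\{f_x:x\in S_0^j\}$ and on $\{f_x+h_j:x\in S_1^j\}$. Both sets lie in $\F$, and $B$ maps them into the $j$-th shell. Since $\norm{Bh_j}\le r_j/8$, the definition of $\Psi$ gives
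\[
A(f_x)=x\quad(x\in S_0^j),\qquad A(f_x+h_j)=x+Bh_j-Bh_j=x\quad(x\in S_1^j).
\]
Also $nr_j^2\le k_n/64\le(d_j-1)/40$. By Lemma~\ref{lem:cloud}, the two laws of the data have total variation distance at most $1/2$. The functional $\scalar{Wf}{Wh_j}$ equals $0$ under the first prior and $\norm{Wh_j}^2$ under the second. Thus an estimator with error below $\norm{Wh_j}/2$ identifies the prior, while any test has average error probability at least $1/4$. We conclude that
\[
R_A(n)\ge\norm{Wh_j}^2/16\gtrsim\omega^2(\eta_j\delta_n),
\]
where we used $r_j>\delta_n/16$ and \eqref{eq:omega}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Take the prior \eqref{eq:design} with $\rho:=\max\{n^{-1/2},\min(\eta,1)\delta_n\}$. Then $\rho\le\delta_n$ and $\eta\delta_n\le\kappa\rho$. By Lemma~\ref{lem:bayes} we have $\Phi^*+\omega^2(\rho)\lesssim\varepsilon_n^2$. By \eqref{eq:cone}, \eqref{eq:lower} and \eqref{eq:D1}, Assumption~\ref{ass:local} holds with $g_0=A(f_0)$, $f_1=Pf_0$ and $\delta^2=7\delta_n^2$. Proposition~\ref{prop:direct} gives the bound for the direct problem. Coupling $\pi$ with $\plin$, and using \eqref{eq:D3}, \eqref{eq:D2} and Theorem~\ref{thm:compare}, we obtain
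\begin{align*}
\spc(f_0)&\le2\,\E\int\norm{W(f-f_0)}^2d\plin+\frac{4\omega^2(\rho)}{\rho^2}\,\E\,\mathcal W^2(\pi,\plin)\\
&\lesssim\Phi^*+\omega^2(\rho)\Bigl(1+\frac{\eta^2\delta_n^2}{\rho^2}\Bigr)\lesssim\varepsilon_n^2 .
\end{align*}
(b) Apply Proposition~\ref{prop:lower} with $\eta_j=\min(\eta,1/2)$, and use \eqref{eq:omega}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
For the lower bound, apply Proposition~\ref{prop:lower} with $\eta_j=c\min(1,r_j^\theta)$ and a small absolute constant $c$.

For the upper bound, use randomization to split the data into six independent copies of \eqref{eq:model}, with $n/6$ in place of $n$. For large $n$, the quantities $\delta_n$, $\omega$ and $\Phi^*$ change only by bounded factors if $n$ is replaced by $n/6$, or $B$ by an operator $\tilde B$ with $\norm{\tilde Bh}\asymp\norm{Bh}$. This follows from \eqref{eq:kn}, \eqref{eq:omega} and the formula for $C_\Lambda$.

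From each of five copies draw one sample $\tilde f_i$ from the posterior of Theorem~\ref{thm:main}(a), with $\eta=\kappa$. The errors $z_i:=\norm{B(\tilde f_i-f_0)}$ satisfy $\E z_i^2\lesssim\delta_n^2$. By independence, the third smallest error obeys $\mathbb P(z_{(3)}>x\delta_n)\lesssim x^{-6}$. Around each sample take the smallest ball, in the distance $\norm{B\cdot}$, which contains three samples. Let $\tilde f$ be the sample with the smallest such ball. That ball has radius at most $2z_{(3)}$ and contains one of the three best samples. Hence $z:=\norm{B(\tilde f-f_0)}\le3z_{(3)}$, and $\E z^4\lesssim\delta_n^4$. By rounding we may assume that $\tilde f$ takes countably many values.

Put $\tilde B:=A'(\tilde f)$, so that $\norm{\tilde Bh}\asymp\norm{Bh}$. Subtracting $A(\tilde f)-\tilde B\tilde f$ from the sixth copy gives $\tilde Bf_0+w+\sqrt{6/n}\,\xi$. Here $\xi$ is independent of $\tilde f$, and $\norm w\le\kappa z^{1+\theta}$. Apply the posterior mean operator $K$ for the design \eqref{eq:design}, formed with $\tilde B$, $n/6$ and an admissible $\rho\asymp\delta_n^{1+\theta}$. By \eqref{eq:cov} and \eqref{eq:opnorm} we have $\norm{WK}\lesssim\omega(\rho)/\rho$. With \eqref{eq:D2}, the risk is
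\[
\lesssim\Phi^*+\omega^2(\rho)+\rho^{-2}\omega^2(\rho)\,\E z^{2+2\theta}\lesssim R_B(n)+\omega^2(\delta_n^{1+\theta}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
All estimates below are uniform in $f_0\in\F_0$. Let $B=A'(f_0)$ and $g_0=A(f_0)$, and let $f_1$ be the projection of $f_0$ onto $X_\Lambda=\operatorname{span}(e_1,\dots,e_k)$. Put $\rho:=m^{-\beta-p}=\sqrt{m/n}$. The norm
\[
\tn h^2=\norm{Bh}^2+\rho^2\norm h_\beta^2+\tfrac\ell n\norm h_u^2
\]
is defined on all of $X_\beta$. Treating $j\le m$ and $j>m$ separately gives
\begin{equation}\label{eq:interp}
\norm h_v\lesssim m^{v+p}\,\tn h,\qquad -p\le v\le\beta .
\end{equation}
By the choice of $k$ we have $\norm{B(f_1-f_0)}\lesssim k^{-\beta-q}\le\rho$. Also $\norm{f_1}_\Lambda^2\lesssim\ell$. So with $\delta^2:=C\ell/n$ and $C$ large, the first inequality in Assumption~\ref{ass:local}(i) holds, and $\tn{f_1-f_0}\le\delta$. Put $\eta:=C'm^{2t+2p}\delta\log n$ with a large constant $C'$. Then
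\begin{equation}\label{eq:small}
\eta\le\eta\delta/\rho\asymp m^{2t+p+\tau-\beta}\log^2n\to0 .
\end{equation}
On bounded subsets of $X_t$ we have $\norm{N(f)}\lesssim\norm{f-f_0}_t^2$. In particular, $\norm{N(f_1)}\le\eta\delta$ by \eqref{eq:interp}.

\emph{Step 1: the posterior concentrates on $\mathcal D:=\{f\in X_\Lambda:\tn{f-f_0}\le\delta\log n\}$.}
On the ball $\norm{f-f_1}_\Lambda\le n^{-1/2}$ we have $\norm{A(f)-g_0}\lesssim\delta$. This ball has prior mass at least $e^{-\norm{f_1}_\Lambda^2/2}(c/\sqrt{nk})^k\ge e^{-C\ell}$. The set $\mathcal S:=\{\norm f_\Lambda^2\le L\ell\}$ has a complement of prior mass at most $2^{k/2}e^{-L\ell/4}$. It is $k$-dimensional and lies in a fixed ball of $X_u$, on which $A$ is Lipschitz. So for large $n$ the set $A(\mathcal S)$ is covered by $e^{\ell}$ balls of radius $\delta$. For a large constant $L$, (F5) shows that the posterior concentrates on those $f\in\mathcal S$ for which $\norm{A(f)-g_0}\lesssim\delta$.

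Let $h=f-f_0$ for such $f$. Both $\F_0$ and the closed balls of $X_u$ are compact in $X_{2t+p}$, and $\delta\to0$. By continuity of $A$ and Assumption~\ref{ass:smooth}(i), we get $\norm h_{2t+p}\to0$ uniformly. Interpolating as in \cite{SU},
\[
\norm{N(f)}\lesssim\norm h_t^2\le\norm h_{-p}\norm h_{2t+p}=o(\norm{Bh}).
\]
Thus $\norm{Bh}\lesssim\delta$. As $f\in\mathcal S$, this gives $\tn h\lesssim\delta$, and so $\E\,\pi(\mathcal D)\to1$.

\emph{Step 2: a surrogate.} On the convex set $\mathcal D$ we have $\norm{f-f_0}_t\lesssim m^{t+p}\delta\log n\to0$. By \eqref{eq:interp}, for $f\in\mathcal D$ and $h\in X_\Lambda$,
\[
\norm{N'(f)h}\le C\norm{f-f_0}_t\norm h_t\le\eta\,\tn h .
\]
Extend $N$ from $\mathcal D$ to an $\eta$-Lipschitz map $\tilde N$ on $(X_\Lambda,\tn\cdot)$, using (F4). Let $\tilde\pi$ be the posterior for the map $g_0+B(f-f_0)+\tilde N(f)$. For large $n$ this map satisfies Assumption~\ref{ass:local}, so $\E\,\tilde\pi(\mathcal D)\to1$ by Proposition~\ref{prop:direct}. The densities of $\pi$ and $\tilde\pi$ are proportional on $\mathcal D$. Hence their expected total variation distance tends to zero. By Theorem~\ref{thm:compare} and \eqref{eq:small},
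\begin{equation}\label{eq:surrogate}
\E\,\mathcal W^2(\tilde\pi,\plin)=o(\rho^2),\qquad\E\KL(\tilde\pi|\plin)\lesssim m\,(\eta\delta/\rho)^2 .
\end{equation}
The second bound and Pinsker's inequality prove the last claim of the theorem.

\emph{Step 3: the linear posterior.} Write the expected mean of $\plin$ as $f_1+h$. The normal equations give
\[
\tn h^2=-\scalar{B(f_1-f_0)}{Bh}-\rho^2\scalar{f_1}h_\beta-\tfrac\ell n\scalar{f_1}h_u\lesssim\bigl(\rho+\tfrac\ell n\,m^{u+p}\bigr)\tn h .
\]
Here $\frac\ell nm^{u+p}\asymp\rho\,m^{u+\tau-\beta}\log n=o(\rho)$. So $\tn h\lesssim\rho$, and \eqref{eq:interp} gives $\norm h_0\lesssim m^{-\beta}$. Also $\norm{f_1-f_0}_0\lesssim m^{-\beta}$. Variance and spread are each bounded by the trace of the posterior covariance in $X_0$. By Assumption~\ref{ass:smooth}(ii) and $\beta>1/2$, this trace is
\[
\lesssim\sum_{j\le k}\bigl(nj^{-2p}+mj^{2\beta}\bigr)^{-1}\lesssim m^{1+2p}/n+m^{-2\beta}\asymp m^{-2\beta}.
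\]
With \eqref{eq:surrogate} and \eqref{eq:interp} we get $\E\int\norm{f-f_0}_0^2\,d\tilde\pi\lesssim m^{-2\beta}$. Markov's inequality and Step 2 complete the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:pde}}

Order the real Fourier basis by frequency, so that $X_v=H^{vd}$. Take $\beta=s/d$, $p=2/d$, $q=1/d$, and $t$ slightly above $1/2$. Then $\tau=1/(s+1)$, and $s\ge d+3$ gives $\beta>2t+p+\tau$. The space $X_t$ embeds into $L^\infty$. By the Lax--Milgram lemma, $A$ is smooth on $X_t$, with derivatives bounded on bounded sets.

Let $f_0\in\F_0$, $a_0=e^{f_0}$ and $u_i=L_{a_0}^{-1}g_i$. The coefficients $a_0$ are bounded in $C^{3,\alpha}$ for some $\alpha>0$. By elliptic regularity the $u_i$ are bounded in $C^4$. Moreover $L_{a_0}\colon H^2\to L^2$ is an isomorphism, and by duality so is $L_{a_0}\colon L^2\to H^{-2}$, with uniform bounds.

For a large degree, the pairs $(\nabla u_i(x),\nabla^2u_i(x))$ span the product of $\R^d$ and the symmetric matrices, at every $x$ and for every $f_0\in\F_0$. Indeed, for smooth $v$ we can approximate $L_{a_0}v$ in $C^\alpha$ by trigonometric polynomials. By Schauder's estimate the solutions approximate $v$ in $C^2$. So some degree works for a given $(f_0,x)$. Spanning is an open condition, and $\F_0$ is compact in $C^2$, so one degree works for all, with uniform bounds.

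For a symmetric matrix field $b\in L^2$ we have
\[
\nabla\cdot(b\nabla u_i)=(\operatorname{div}b)\cdot\nabla u_i+b:\nabla^2u_i .
\]
Solving this linear system pointwise gives $b=\sum_ic_i\,\nabla\cdot(b\nabla u_i)$, with matrix fields $c_i$ bounded in $C^2$. Multiplication by $C^2$ functions is bounded on $H^{-2}$ and $H^{-1}$. Hence
\begin{equation}\label{eq:pde}
\norm b_{H^{-2}}\lesssim\sum_i\norm{\nabla\cdot(b\nabla u_i)}_{H^{-2}}\lesssim\norm b_{H^{-1}} .
\end{equation}
If $A(f)=A(f_0)$, then $\nabla\cdot((e^f-a_0)\nabla u_i)=0$ for all $i$, so $f=f_0$. The derivative $A'(f_0)h$ has the components $L_{a_0}^{-1}\nabla\cdot(b\nabla u_i)$, where $b=\exp'(f_0)h$. The map $h\mapsto b$ acts pointwise, and it and its inverse have coefficients bounded in $C^2$. So \eqref{eq:pde} verifies Assumption~\ref{ass:smooth}, and Theorem~\ref{thm:smooth} gives the upper bound.

For the lower bound let $K\asymp n^{1/(2s+4+d)}$. Choose one frequency $z\in\mathbb Z^d$ from each pair $\pm z$ with $K\le|z|\le2K$, and unit vectors $w_z\perp z$. For signs $\sigma_z$ put
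\[
b_\sigma(x):=cK^{-s-d/2}\sum_z\sigma_z\cos(2\pi z\cdot x)\,w_z\otimes w_z,\qquad f_\sigma:=\log(I+b_\sigma).
\]
Since $H^s$ is a Banach algebra, $f_\sigma\in\F_0$ for small $c$. Now let $u_i$ be the solutions for $f=0$. As $\operatorname{div}b_\sigma=0$, the difference $A(f_\sigma)-A(0)$ has the components $L_{I+b_\sigma}^{-1}(b_\sigma:\nabla^2u_i)$. Its norm is $\lesssim\norm{b_\sigma}_{H^{-2}}\lesssim cK^{-s-2}$. The Kullback--Leibler divergences to the law for $f=0$ are thus $\lesssim c^2K^d$. By the Varshamov--Gilbert bound, there are $e^{c'K^d}$ sign vectors for which the $b_\sigma$, and hence the $f_\sigma$, are $\gtrsim cK^{-s}$ apart in $L^2$. For small $c$, Fano's inequality gives the lower bound $K^{-s}\asymp n^{-s/(2s+4+d)}$.\qed

\appendix
\section{Extension to convex classes and general norms}

For fixed $\eta$, the exactness of $\omega(\delta_n)$ needs no Hilbert structure on the unknown. Let $\F$ be a convex set, and let $B$ be linear with $B\F\subset Y$ totally bounded and of diameter at least $n^{-1/2}$. Let $|\cdot|$ be a seminorm which is bounded on $\F$. Define $R_A(n)$ with the loss $|\hat f-f_0|^2$, and put
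\[
\omega(\rho):=\sup\{|f-f'|:\ f,f'\in\F,\ \norm{B(f-f')}\le\rho\}.
\]
Let $\mathcal M(r)$ be the largest size of an $r/2$-separated subset of $B\F$ which lies within distance $r$ of a point of $B\F$. By convexity, $\mathcal M$ is non-increasing and $\omega(x\rho)\le x\omega(\rho)$ for $x\ge1$. The direct rate is now $\delta_n:=\sup\{r:nr^2\le\log\mathcal M(r)\}$, see \cite{Neykov}. Notice that $n\delta_n^2\ge\log2$.

\begin{thm}
Let $0<\eta\le1/2$. The supremum of $R_A(n)$ over all maps which satisfy \eqref{eq:cone} on $\F$ is of the exact order $\omega^2(\delta_n)$, with constants depending only on $\eta$.
\end{thm}
\begin{proof}
\emph{Upper bound.} For $r\ge2\delta_n$ we have $\log\mathcal M(r)\le4n\delta_n^2$. By iteration, a ball of $B\F$ of radius $2^i\delta_n$ is covered by $e^{4in\delta_n^2}$ balls of radius $\delta_n$. Take a maximal subset of $\F$ with mutual $B$-distances above $2\delta_n$, and let $\hat f$ maximize the likelihood over this net. At most $e^{4in\delta_n^2}$ net points have a distance in $(2^{i-1}\delta_n,2^i\delta_n]$ from $f_0$, and some net point is within $2\delta_n$ of $f_0$. The map $A$ changes distances by a factor between $1/2$ and $3/2$. So for $i$ above an absolute constant, each of the former points has a larger likelihood than the latter with probability at most $\exp(-c4^in\delta_n^2)$. Summing gives $\E\norm{B(\hat f-f_0)}^2\lesssim\delta_n^2$. Finally, $|\hat f-f_0|\le\omega(\delta_n)\max\{1,\norm{B(\hat f-f_0)}/\delta_n\}$.

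\emph{Lower bound.} The two-point bound gives $R_B(n)\gtrsim\omega^2(n^{-1/2})$. So we may assume that $n\delta_n^2$ exceeds a large constant depending on $\eta$, and that $\omega(\delta_n)>0$. Let $r:=\delta_n/4$. Then $\mathcal M(r)\ge e^{4nr^2}$, and we take points $f_i\in\F$ whose images realize $\mathcal M(r)$. Choose $f,f'\in\F$ with
\[
\norm{B(f'-f)}\le\eta r/4,\qquad\Delta:=|f'-f|\ge\eta\,\omega(2r)/16 .
\]
By the Hahn--Banach theorem there is a linear functional $w$, dominated by $|\cdot|$, with $w(f'-f)=\Delta$. The values $w(f_i)$ lie in an interval of length $16\Delta/\eta$. So an even number $2M\ge c\eta e^{4nr^2}$ of them lie in an interval of length $\Delta/2$.

Pair these indices, and split each pair between two sets $I_0,I_1$ by a fair coin. The points $y_i:=B(f_i+f)/2$ lie in a ball of radius $r$. Apply the second moment bound from Lemma~\ref{lem:cloud}, with densities taken relative to the center of that ball. For some split, the mixtures of the laws of $y_i+\xi/\sqrt n$ over $I_0$ and $I_1$ have total variation distance at most $(e^{nr^2}/M)^{1/2}\le1/2$.

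Put $v_i:=(f_i+f)/2$ for $i\in I_0$, and $v_i:=(f_i+f')/2$ for $i\in I_1$. The images of the two groups under $B$ are at least $r/8$ apart. So there is an $(8/r)$-Lipschitz function $\psi$ on $Y$ which is $0$ on the first and $1$ on the second. The map
\[
A(v):=Bv-\tfrac12\,\psi(Bv)\,B(f'-f)
\]
satisfies \eqref{eq:cone}, and $A(v_i)=y_i$ for all $i$. The values of $w$ on the two groups differ by at least $\Delta/4$. As in the proof of Proposition~\ref{prop:lower}, we conclude that $R_A(n)\gtrsim\Delta^2\gtrsim\eta^2\omega^2(\delta_n)$.
\end{proof}

\end{document}
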